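\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amscd}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{claim}[thm]{Claim}
\numberwithin{equation}{section}
\newcommand{\sO}{\mathcal O}
\newcommand{\sE}{\mathcal E}
\newcommand{\sH}{\mathcal H}
\newcommand{\sV}{\mathcal V}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\crys}{\mathrm{crys}}

\begin{document}
\title{Witt vectors and torsion in higher direct images}
\author{Claude}
\date{Autonomous unpublished manuscript}
\parindent0cm
\parskip5pt

\begin{abstract}
For a proper surjective morphism from a smooth variety over a perfect field of characteristic $p$, a single power of $p$ kills the torsion in the higher direct images of all the sheaves $W_n\omega$. In particular, Witt-rational singularities are Witt--Cohen--Macaulay in every dimension.
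\end{abstract}
\maketitle

{\bf Version fran\c{c}aise abr\'eg\'ee.}
Fixons un corps parfait $k$ de caract\'eristique $p>0$. Pour une $k$-vari\'et\'e lisse $Y$ de dimension $d$, on note $W_n\omega_Y$ le terme de degr\'e $d$ de son complexe de de Rham--Witt de niveau $n$. En caract\'eristique nulle, les images directes sup\'erieures du faisceau canonique sont sans torsion, d'apr\`es Koll\'ar. Cela devient faux en caract\'eristique $p$, mais l'\'enonc\'e suivant subsiste.

{\bf Th\'eor\`eme:} {\it Si $f:Y\to X$ est un morphisme propre et surjectif de $k$-vari\'et\'es, avec $Y$ lisse, une m\^eme puissance de $p$ annule la torsion de $R^jf_*W_n\omega_Y$ pour tous $j$ et $n$.}

{\bf Corollaire:} {\it Les singularit\'es Witt-rationnelles sont de Witt--Cohen--Macaulay.}

Le corollaire \'etait connu en dimension $\le 3$ \cite{Ba}. Apr\`es alt\'eration, nous exprimons les images directes de $W_n\sO$ \`a l'aide de $F$-cristaux logarithmiques, dont nous bornons la cohomologie locale en faisant cro\^itre l'ordre des p\^oles.

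\section{Introduction}

Let $k$ be a perfect field of characteristic $p>0$. A {\it variety} is an integral separated $k$-scheme of finite type. If $Y$ is a smooth variety of dimension $d$, we write $W_n\omega_Y=W_n\Omega^d_Y$. The {\it torsion} of a coherent $W_n\sO_X$-module on a variety $X$ is the subsheaf of sections vanishing at the generic point. Following \cite[Definition~3.1]{BBP}, $X$ is {\it Witt--Cohen--Macaulay} if there is an $N$ with
\begin{equation}\label{eq:CM}
p^N H^i_x(W_n\sO_{X,x})=0\quad\text{for all } n\ge1,\ x\in X,\ i<\dim\sO_{X,x}.
\end{equation}
By \cite[Corollary~5.15]{dJ2}, $X$ has a generically purely inseparable alteration $\sigma:Y/\Gamma\to X$, with $Y$ smooth and $\Gamma$ a finite group. One calls $X$ {\it Witt-rational}, or $W\sO$-rational, if the cohomology sheaves of the cone of $W_n\sO_X\to R\sigma_*W_n\sO_{Y/\Gamma}$ are killed by a power of $p$ independent of $n$. The choice of $\sigma$ plays no role (\cite[\S4]{CR}, \cite[Definition~2.15, Remark~2.16]{BBP}).

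Over the complex numbers, Koll\'ar \cite[Theorem~2.1]{Ko1} proved that $R^jf_*\omega_Y$ is torsion-free for a surjective morphism $f:Y\to X$ of projective varieties with $Y$ smooth. This contains the Grauert--Riemenschneider theorem, which in turn implies that rational singularities are Cohen--Macaulay. In characteristic $p$ both theorems fail, and one looks for substitutes with Witt vectors. Tanaka \cite{Ta} found one for Kodaira vanishing. Baudin \cite{Ba} proved Grauert--Riemenschneider vanishing for the limit sheaf $W\omega_{Y,\Q}$. For Witt-rational $X$ he obtained \eqref{eq:CM} up to Frobenius nilpotence, and \eqref{eq:CM} itself when $\dim X\le3$ (see \cite[Remark~3.6]{BBP}). Baudin, Bernasconi and Posva \cite[Theorem~B]{BBP} bound the torsion of $R^1f_*W_n\sO_Y$ uniformly in $n$, for a flat projective fibration of a normal crossings variety over a curve.

We prove here the analogue of Koll\'ar's theorem, in all dimensions and degrees, without discarding nilpotent parts.

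\begin{thm}\label{thm}
Let $f:Y\to X$ be a proper surjective morphism of varieties over $k$, with $Y$ smooth. There is an $N$ such that $p^N$ kills the torsion of $R^jf_*W_n\omega_Y$ for all $j\ge0$ and $n\ge1$.
\end{thm}

For $j>\dim Y-\dim X$ these sheaves vanish generically, whence the first corollary.

\begin{cor}\label{cor:GR}
One has $p^NR^jf_*W_n\omega_Y=0$ for all $j>\dim Y-\dim X$ and $n\ge1$.
\end{cor}

\begin{cor}\label{cor:CM}
A Witt-rational variety of any dimension is Witt--Cohen--Macaulay.
\end{cor}

There are also consequences for the direct images of $W_n\sO_Y$.

\begin{cor}\label{cor:O}
Let $f$ be as in the theorem.
\begin{itemize}
\item[(i)] If $X$ is a curve, a single power of $p$ kills the torsion of $R^if_*W_n\sO_Y$ for all $i$ and $n$.
\item[(ii)] Assume that $X$ is smooth and that the generic fibre satisfies $H^0(Y_\eta,\sO)=k(X)$ and $H^i(Y_\eta,\sO)=0$ for $i>0$. Then a single power of $p$ kills $R^if_*W_n\sO_Y$ for all $i>0$ and all $n$.
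\end{itemize}
\end{cor}

For smooth total spaces, (i) extends \cite[Theorem~B]{BBP} to all degrees. A vanishing as in (ii) is proved in \cite{CR} under a hypothesis on the zero-cycles of $Y_\eta$.

As in \cite{BBP}, we pass to a semistable family by de Jong's theorems and come back by a trace. The crystalline cohomology of this family takes the place of the canonical extensions used in \cite{Ko2}. It determines the direct images of $W_n\sO$ up to bounded torsion, through the classical presentation of Cartier modules (compare \cite{Zi}, and \cite{BBE} for Witt vector cohomology as the part of slope $<1$). The main step is a bound on the local cohomology of the resulting crystals. Allowing poles of order $m$ along the boundary changes it only by groups of exponent $p^{O(\log m)}$, an estimate of the kind used in \cite{AKR}. On the other hand, poles of order $O(r)$ kill it modulo $p^r$ in low degrees. The bound comes from comparing the two rates.

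\section{Proof of Theorem \ref{thm}}

Set $d=\dim Y$ and $e=\dim X$. The assertion is local on $X$ and is unaffected by composing $f$ with a finite surjection. By Noether normalization we may assume $X=\A^e$, with $e\ge1$. For a closed point $x\in X$ and an $X$-scheme $V$, we denote by $R\Gamma_x(V,-)$ and $H^a_x(V,-)$ cohomology with supports in the fibre over $x$.

A family of abelian groups or sheaves, indexed by $n$ and possibly by $x$, is {\it bounded} if one power of $p$ kills all its members. All our complexes have cohomology in a range of degrees independent of $n$ and $x$. A family of maps of complexes is an {\it isogeny} if the cones have bounded cohomology. Derived direct images and $R\Gamma_x$ preserve isogenies.

By Ekedahl \cite{Ek}, $W_n\omega_Y[d]$ is the dualizing complex of $W_nY$ over $W_n(k)$. So by Grothendieck duality and local duality,
\begin{equation}\label{eq:dual}
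H^{d-j}_x(Y,W_n\sO)\ \text{ is the Matlis dual of }\ (R^jf_*W_n\omega_Y)_x.
\end{equation}
For an alteration $\tau:Y'\to Y$ of smooth varieties, there is a $W_n\sO_Y$-linear trace such that the composite
\begin{equation}\label{eq:trace}
W_n\sO_Y\to R\tau_*W_n\sO_{Y'}\to W_n\sO_Y
\end{equation}
is multiplication by $\deg\tau$ (\cite[Chapter~II]{Gr}, \cite[\S2]{CR}).

We next recall de Jong's theorem. A {\it pluri-nodal fibration} is a tower $Z_c\to\dots\to Z_0$ of projective split semistable curves, each with finitely many disjoint sections in its smooth locus, together with a closed subset $\Delta_0\subsetneq Z_0$. One lets $\Delta_i\subset Z_i$ be the union of the sections and of the preimage of $\Delta_{i-1}$, and requires $Z_i\to Z_{i-1}$ to be smooth over $Z_{i-1}\setminus\Delta_{i-1}$. Let $V\to T$ be a proper surjection of varieties and let $B\subsetneq V$ be closed. Then there are an alteration $Z_0\to T$, a pluri-nodal fibration over $Z_0$, and an alteration $Z_c\to V$ over $T$, such that $\Delta_c$ contains the preimage of $B$. This is \cite[Theorems~2.4 and~5.9]{dJ2}, applied to a component with geometrically irreducible generic fibre of a finite base change of $V$.

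We need some control of the locus where a smooth alteration is not finite. It is obtained by going through de Jong's induction. Put $P_e=(\PP^1)^e$.

\begin{claim}\label{cl:alt}
Let $V\to P_e$ be an alteration and let $B\subsetneq P_e$ be closed. There are a divisor $B'\supset B$ and an alteration $S\to V$, with $S$ smooth, such that $S$ is finite over $P_e\setminus B'$ and the reduced preimage of $B'$ in $S$ is a strict normal crossings divisor.
\end{claim}

\begin{proof}
The case $e=0$ is clear. Let $e\ge1$. We may assume that $B$ is a divisor. Apply the theorem just recalled to $V\to P_{e-1}$ and to the preimage of $B$. We get a semistable curve $Z_1\to Z_0$ and $\Delta_0\subset Z_0$. The map $Z_1\to P_e$ is finite over the generic point of $P_{e-1}$. Hence there is a closed $B_1\subsetneq P_{e-1}$, containing the image of $\Delta_0$, such that $Z_1$ is finite over $\PP^1\times(P_{e-1}\setminus B_1)$.

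Induction, applied to $Z_0\to P_{e-1}$ and $B_1$, yields $S_1\to Z_0$ and $B_1'$. Let $D_1\subset S_1$ be the reduced preimage of $B_1'$. The semistable curve $Z_1\times_{Z_0}S_1\to S_1$ is smooth over $S_1\setminus D_1$. By \cite[4.23--4.28 and 2.4]{dJ1}, blow-ups with centres over $D_1$ turn its total space into a smooth variety $S$, in which the sections and the preimage of $D_1$ form a strict normal crossings divisor. Take $B'=B\cup(\PP^1\times B_1')$. Its preimage is a union of components of that divisor, and $S$ is finite over its complement.
\end{proof}

Let $S$ be smooth of dimension $e$, endowed with the log structure of a strict normal crossings divisor $D$, possibly empty. Let $h:Z=Z_c\to S$ be a pluri-nodal fibration with $\Delta_0=D$, and give $Z$ the log structure of $\Delta_c$. Then $h$ is log smooth \cite[1.9]{Il}. It is of Cartier type, as at a node each step is locally a base change of $t=uv$.

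By a {\it frame} we mean a connected affine open $U\subset S$ with \'etale coordinates $t_1,\dots,t_e$, each of which either is a unit or defines a component of $D\cap U$, all components being obtained in this way. It comes with a $p$-adically complete smooth lift $A$ over $W(k)$, lifts of the $t_i$, and the Frobenius lift $\varphi(t_i)=t_i^p$. Finitely many frames cover $S$. Let $u$ be the projection from the log crystalline topos over $W(k)$ to the Zariski topos. We use the following facts.
\begin{itemize}
\item[(a)] On a frame, a crystal of finite type is given by a finite $A$-module $M$ with an integrable, topologically quasi-nilpotent log connection. Its image under $Ru_*$ is the de Rham complex $\DR(M)$. This is the Koszul complex of the operators $\theta_i=\nabla(t_i\partial/\partial t_i)$, viewed as a complex of sheaves on $U$. The log PD envelopes of the diagonals are locally PD polynomial algebras over $A/p^r$ \cite[6.2, 6.4, 6.5]{Ka}.
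\item[(b)] The complex $K=Rh_{\crys*}\sO$ commutes with base change \cite[6.10]{Ka}. As $h$ is proper, its value $K_A$ on a frame is a perfect complex of $A$-modules. The Frobenius $\varphi^*K_A\to K_A$ becomes an isomorphism after inverting $p$ \cite[2.24]{HK}.
\item[(c)] The complex $Ru_{Z*}\sO$ is represented by the log de Rham--Witt complex of $Z$. Its term of degree $0$ is $W\sO_Z$, and Frobenius acts in degree $j$ by $p^jF$ \cite[\S4, in particular 4.19]{HK}.
\end{itemize}

We now construct a commutative diagram
\begin{equation}\label{eq:diag}
\begin{CD}
Z @>{\rho}>> Y\\
@V{h}VV @VV{f}V\\
S @>{\pi}>> X
\end{CD}
\end{equation}
and a nonzero $g\in\sO(X)$ such that
\begin{itemize}
\item[(i)] $\rho$ and $\pi$ are alterations, $S$ is smooth, and $\pi$ is finite over $X[1/g]$;
\item[(ii)] the support $D$ of $G=\mathrm{div}(\pi^*g)$ has strict normal crossings;
\item[(iii)] $h$ is a pluri-nodal fibration with $\Delta_0=D$;
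\item[(iv)] locally on $S\setminus D$, the complex $K_A$ is a finite direct sum of shifts of modules $A$ and $A/p^a$.
\end{itemize}
First apply de Jong's theorem to $f$, which gives a pluri-nodal fibration over an alteration $Z_0$ of $X$. Choose a frame $U_0$ in the smooth locus of $Z_0\setminus\Delta_0$. A perfect complex over the discrete valuation ring $A_{(p)}$ has the form required in (iv). So $K_A$ has this form after shrinking $U_0$. Compactify $Z_0$ over $P_e\supset X$, and apply Claim~\ref{cl:alt} with $B$ containing the image of $Z_0\setminus U_0$. Finally restrict to $X$ and pull the fibration back to $S$. Property (iv) is preserved by (b).

The PD envelopes in (a) are flat over each factor. So by (b), the modules $H^i(K_A)$ glue to a crystal $\tilde\sE^i$ on $S$, with a map $\tilde\sE^i\to R^ih_{\crys*}\sO$. This map becomes an isomorphism under $Ru_*$. Indeed, both sides are computed by the \v{C}ech--Alexander complexes of these envelopes, and $H^i(K_A)/p^r\to H^i(K_A\otimes^L\Z/p^r)$ is an isomorphism of pro-systems in $r$. Let $\sE^i$ be the crystal obtained by dividing each $H^i(K_A)$ by its $p$-power torsion. The canonical filtration of $K$ then gives a finite increasing filtration, compatible with Frobenius, on
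\begin{equation}\label{eq:leray}
Rh_*Ru_{Z*}\sO=Ru_*K,\qquad\text{with graded pieces isogenous to } Ru_*\sE^i[-i].
\end{equation}

Fix $\sE=\sE^i$, and let $M$ be its value on a frame. By (iv), the coherent $\sO_S$-module $\sE/p$ is locally free on $S\setminus D$. As $\varphi$ is flat, the horizontal map $\varphi^*M\to M$ is injective, with cokernel killed by some $p^b$.

Moreover $M[1/p]$ is projective. To see this, let $I\subset A$ be the intersection with $A$ of a Fitting ideal of $M[1/p]$. The ideals $I$ and $\varphi(I)A$ agree after inverting $p$, and both quotients are $p$-torsion-free, so the ideals are equal. The image of $I$ in the domain $A/p$ therefore equals its Frobenius power, so it is $0$ or $A/p$. Hence $I$ is $0$ or $A$. In particular $M$ is a torsion-free $A$-module.

As $G$ is supported on $D$, we have log crystals $\sE(mG)$ for $m\ge0$. On a frame their values form an increasing chain of modules $M(mG)$.

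\begin{claim}\label{cl:poles}
There is a constant $c_1$ such that, for all $s\ge0$, the cohomology sheaves of
\[
Q_s=\mathrm{Cone}\big(Ru_*\sE\to Ru_*\sE(p^sG)\big)
\]
are killed by $p^{c_1(s+1)}$.
\end{claim}

\begin{proof}
We work on a frame, and begin with $s=0$. Suppose that $t_i$ defines a component of $D$. The residue, that is, the action of $\theta_i$ on $(M/t_iM)[1/p]$, is nilpotent. Indeed, the isomorphism $\varphi^*M[1/p]\cong M[1/p]$ shows that the coefficients of its characteristic polynomial satisfy $\gamma_j=p^j\varphi(\gamma_j)$ for $j\ge1$, so they vanish. Thus $p^a\theta_i^l=0$ on $M/t_iM$ for some $a$ and $l$.

The module $M(G)/M$ has a finite horizontal filtration with quotients of the form $M/t_iM$, on which $\theta_i$ acts as the residue minus a positive integer $\alpha$. Since $\theta_i$ acts by zero on Koszul cohomology, $p^a\alpha^l$ kills the de Rham cohomology of such a quotient. So a power of $p$ kills the cohomology of $Q_0$.

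Now let $L=M(mG)$. We have $\varphi^*L=\bigoplus t^\alpha\otimes L$, the sum being over $\alpha\in\{0,\dots,p-1\}^e$. On the summand of index $\alpha$, the $i$-th operator of the connection is $\alpha_i+p\theta_i$. It is invertible if $\alpha_i\ne0$, so only $\alpha=0$ contributes to the cohomology. The pullback $\DR(L)\to\DR(\varphi^*L)$ lands in that summand, and is multiplication by $p^j$ in degree $j$. Hence $p^e$ kills the cohomology of its cone.

The injection $\varphi^*L\to M(pmG)$ has cokernel killed by $p^b$. So $p^{e+b}$ kills the cohomology of the cone of the Frobenius map
\[
\DR(M(mG))\to\DR(M(pmG)).
\]
Taking $m=0$ and $m=p^s$, we get a map $Q_s\to Q_{s+1}$ whose cone has cohomology killed by $p^{2(e+b)}$. The claim follows by induction on $s$.
\end{proof}

Set $C(m)=R\Gamma_x(S,Ru_*\sE(mG))$ and $C=C(0)$. These complexes are derived $p$-complete. We write $C(m)/p^r$ for the derived reduction.

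\begin{claim}\label{cl:crys}
The groups $H^a(C)$ for $a<e$, and the $p$-power torsion of $H^e(C)$, are killed by a power of $p$ independent of $x$.
\end{claim}

\begin{proof}
Put $\sV^j=(\sE/p)\otimes\Omega^j_S(\log D)$. Over $X[1/g]$ the morphism $\pi$ is finite between smooth varieties, hence flat. So $R\pi_*\sV^j$ is there a vector bundle placed in degree $0$. Therefore some power $g^{m_1}$ kills the finite modules $\mathrm{Ext}^{e-a}(R\pi_*\sV^j,\sO_X)$ for all $j$ and all $a<e$. By local duality,
\begin{equation}\label{eq:g}
g^{m_1}H^a_x(S,\sV^j)=0\qquad\text{for all } j,\ x \text{ and } a<e.
\end{equation}

The $p$-adic filtration and the filtration by the degree of forms give $C(m)/p^r$ a filtration of length $r(e+1)$, compatible with increasing $m$. Its graded pieces are the complexes $R\Gamma_x(S,\sV^j(mG))[-j]$. Multiplication by $g^m$ identifies $\sV^j(mG)$ with $\sV^j$, and the transition from $m$ to $m+m_1$ then becomes multiplication by $g^{m_1}$. By \eqref{eq:g}, this transition is zero on the cohomology of the graded pieces in degrees $<e$. In these degrees it therefore moves the induced filtration on cohomology by one step. Consequently
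\[
H^a(C/p^r)\to H^a(C(m)/p^r)\quad\text{is zero for } a<e \text{ and } m\ge r(e+1)m_1.
\]

Take $m=p^s$ and $r=\lfloor p^s/((e+1)m_1)\rfloor$. For $a<e$, the group $H^a(C/p^r)$ is then a quotient of $H^{a-1}(R\Gamma_x(S,Q_s)/p^r)$. By Claim~\ref{cl:poles} it is killed by $p^\nu$, where $\nu=c_2(s+1)$ and $c_2$ depends on neither $s$ nor $x$. Fix $s$ so large that $\nu<r$, and consider the exact sequence
\[
0\to H^a(C)/p^r\to H^a(C/p^r)\to H^{a+1}(C)[p^r]\to0 .
\]
For $a<e$ it gives $p^\nu H^a(C)=p^{\nu+1}H^a(C)$. This module is derived $p$-complete, hence zero. For $a=e-1$ it shows that $H^e(C)$ has no element of order $p^{\nu+1}$.
\end{proof}

We come back to Witt vectors. Let $L$ be a complex of sheaves of $\Z[\varphi]$-modules. Define $T_n(L)$ to be the cone of
\begin{equation}\label{eq:T}
\partial:L^{\oplus n}\to L^{\oplus n},\qquad
(l_0,\dots,l_{n-1})\mapsto(pl_0,\ pl_1-\varphi l_0,\ \dots,\ pl_{n-1}-\varphi l_{n-2}).
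\end{equation}
The functor $T_n$ is triangulated and commutes with $Rh_*$ and $R\Gamma_x$. If $p^a$ kills the cohomology of $L$, then $p^{2a}$ kills that of $T_n(L)$. If $L$ is a single sheaf on which $\varphi=p\psi$ for an endomorphism $\psi$, then $\partial$ is $p$ times an automorphism. Thus
\begin{equation}\label{eq:div}
\varphi=p\psi\quad\Longrightarrow\quad p \text{ kills the cohomology of } T_n(L).
\end{equation}
We apply $T_n$ to crystalline complexes, with $\varphi$ the Frobenius. Put $\sH^i_n=R^ih_*W_n\sO_Z$.

\begin{claim}\label{cl:witt}
For all $i$ and all $a<e$, the groups $H^a_x(S,\sH^i_n)$ are bounded.
\end{claim}

\begin{proof}
By (c) and \eqref{eq:div}, the map $T_n(Ru_{Z*}\sO)\to T_n(W\sO_Z)$ is an isogeny. As $Z$ is reduced, $W\sO_Z$ has no $p$-torsion, so $T_n(W\sO_Z)=\mathrm{coker}(\partial)$. The map $(l_j)\mapsto\sum V^jl_j$ sends this sheaf onto $W_n\sO_Z$. Let $\epsilon_j(l)$ be the class of $l$ placed in position $j$, and put $\epsilon_n=0$. The kernel is generated by the sections $\epsilon_{j+1}(l)-\epsilon_j(Vl)$ for $0\le j<n$. They are killed by $p$, because $p\epsilon_j(Vl)=\epsilon_{j+1}(FVl)=p\epsilon_{j+1}(l)$. So we have an isogeny
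\begin{equation}\label{eq:isog}
T_n(Ru_*K)\to Rh_*W_n\sO_Z .
\end{equation}

On a frame, $Ru_*\sE^i=\DR(M)$ has $p$-torsion-free terms, and $\varphi$ is divisible by $p$ on those of positive degree. Hence $T_n(Ru_*\sE^i)$ is represented there by a complex in degrees $0,\dots,e$, whose terms of positive degree are killed by $p$. Its cohomology sheaves are therefore bounded outside degree $0$.

Together with \eqref{eq:leray} and \eqref{eq:isog}, this shows that $\sH^i_n$ is linked to $T_n(Ru_*\sE^i)$ by a chain of isogenies. It remains to bound $H^a(T_n(C))$ for $a<e$. This group is an extension of the kernel of $\partial$ on $H^{a+1}(C)^{\oplus n}$ by a quotient of $H^a(C)^{\oplus n}$. By \eqref{eq:T}, that kernel consists of $p$-power torsion elements. So Claim~\ref{cl:crys} bounds both terms.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
Let $w$ be the Teichm\"uller lift of a nonzero function on $X$. On a noetherian space, cohomology with supports vanishes above the dimension. Thus $H^e_x(S,-)$ is right exact, and it vanishes on $\sH^i_n/w\sH^i_n$, whose support has dimension $<e$. So $w$ acts surjectively on $H^e_x(S,\sH^i_n)$.

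Consider the $W_n\sO(X)$-linear spectral sequence
\[
H^a_x(S,\sH^i_n)\Longrightarrow H^{a+i}_x(Z,W_n\sO).
\]
Its terms vanish for $a>e$, and are bounded for $a<e$ by Claim~\ref{cl:witt}. So the edge map $H^e_x(S,\sH^{l-e}_n)\to H^l_x(Z,W_n\sO)$ has bounded cokernel. Hence there is an $N'$, independent of $l$, $n$, $x$ and $w$, with
\[
p^{N'}H^l_x(Z,W_n\sO)\subset wH^l_x(Z,W_n\sO).
\]
Choose an alteration $Y'\to Z$ with $Y'$ smooth \cite[Theorem~4.1]{dJ1}, and let $\delta$ be its degree over $Y$. By \eqref{eq:trace}, multiplication by $\delta$ on $W_n\sO_Y$ factors linearly through $R\rho_*W_n\sO_Z$. With $N=N'+v_p(\delta)$ we obtain
\[
p^NH^l_x(Y,W_n\sO)\subset wH^l_x(Y,W_n\sO).
\]
By \eqref{eq:dual}, $p^N$ kills the kernel of $w$ on $R^jf_*W_n\omega_Y$. The torsion is the union of these kernels as $w$ varies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:CM}]
Let $Y\to Y/\Gamma\to X$ be as in the introduction, and let $d=\dim X$. By Corollary~\ref{cor:GR} and \eqref{eq:dual}, the groups $H^i_x(Y,W_n\sO)$ are bounded for $i<d$ and $x$ closed. Summing over $\Gamma$ shows that $|\Gamma|$ kills the kernel of $H^i_x(Y/\Gamma,W_n\sO)\to H^i_x(Y,W_n\sO)$. Witt-rationality then gives \eqref{eq:CM} at the closed points.

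Let $\omega_n^\bullet$ be the dualizing complex of $W_nX$ over $W_n(k)$. By local duality at the closed points, its coherent cohomology sheaves of degree $>-d$ are bounded. For an arbitrary point $x$, the group $H^i_x(W_n\sO_{X,x})$ is the Matlis dual of the stalk at $x$ of the cohomology sheaf of degree $-i-\dim\overline{\{x\}}$. This gives \eqref{eq:CM} at all points.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:O}]
For (i) we may assume $X=\A^1$. Then $\pi$ in \eqref{eq:diag} is finite, so $R^i(\pi h)_*W_n\sO_Z=\pi_*\sH^i_n$. The torsion of this sheaf is bounded, by Claim~\ref{cl:witt} with $a=0$. Multiplication by $\delta$ on $R^if_*W_n\sO_Y$ factors through it.

In (ii), the map $W_n\sO_X\to Rf_*W_n\sO_Y$ is an isomorphism over a dense open subset. So is its dual
\[
Rf_*W_n\omega_Y[d]\to W_n\omega_X[e].
\]
By the theorem, the sheaves $R^jf_*W_n\omega_Y$ for $j\ne d-e$ are bounded, and so is the kernel of $R^{d-e}f_*W_n\omega_Y\to W_n\omega_X$. To bound the cokernel, apply the dual of \eqref{eq:trace} to a smooth alteration of $X$ which factors through a multisection of $f$. Thus the dual map is an isogeny. Its cone is then killed in the derived category by a fixed power of $p$, and we conclude by dualizing again.
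\end{proof}

\section{Remarks}

One cannot take $N=0$ in Theorem~\ref{thm}, since Grauert--Riemenschneider vanishing fails for $n=1$ (see \cite{HaK}). Our value of $N$ depends on the alterations, and the proof gives no bound for it in terms of $\dim Y$ alone.

Condition \eqref{eq:CM} is strictly stronger than its version up to nilpotence. The cone over a supersingular abelian surface satisfies the latter and not the former \cite[Remark~3.5]{BBP}. The difference comes from Frobenius slopes lying strictly between $0$ and $1$, which the functors $T_n$ retain.

Smoothness of $Y$ enters only through \eqref{eq:dual} and \eqref{eq:trace}. We have not treated reducible normal crossings sources, which \cite[Theorem~B]{BBP} allows in degree $1$. Nor do we answer \cite[Question~1.4]{BBP}, on the Witt--Cohen--Macaulay property of special fibres in locally stable families.

\end{document}
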